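# The Speed of Social Learning with Many States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast Bayesian agents who act in sequence learn to choose correctly when there are finitely many states and actions. For every signal distribution and almost every payoff function, the worst-case probability that agent $T$ errs is essentially the largest error at a belief that a single signal overturns with probability at most $1/T$. By this measure, no observation network is faster than the complete one, up to logarithmic factors in $T$. We extend the Rosenberg–Vieille test for efficient learning to many states and find the exact order of the error for Gaussian signals. We also show that, in contrast to the binary model, learning can be efficient when agents see the whole history and inefficient when they see only the last action.

## 1. Introduction

A society that learns from the choices of its members may reach the right decision only after many mistakes. With two states and two actions, this delay is well understood: it depends on how often private signals are very strong (Hann-Caruthers, Martynov and Tamuz, 2018; Rosenberg and Vieille, 2019). Most decisions, however, have more alternatives. A physician picks one of several treatments, and an investor funds one of several projects or none. For such problems we know when society eventually learns (Kartik, Lee, Liu and Rappoport, 2024). How long does it take?

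The binary answer does not carry over directly. With two states, a strong signal against the prevailing action always overturns it. With more, a signal may discredit that action without singling out a replacement, and the agent who receives it may follow the herd anyway. Whether she does depends on the relative weights of the unlikely states, and these weights move as the herd continues.

In this paper, we reduce the speed of learning to a static problem. Call a belief *$\varepsilon$-stationary* for an action if, in every state the belief considers possible, that action is optimal after one signal with probability at least $1-\varepsilon$. Let $\rho(\varepsilon)$ be the largest probability that the action is wrong under such a belief. Our main result (Theorem 1) shows that the mistake probability of agent $T$, in the worst case over priors, is essentially $\rho(1/T)$. The result places no restriction on the signal distribution and holds for almost every payoff function. Its lower bound applies to every observation network.

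The mechanism is as follows. Starting from a $1/T$-stationary belief, about $T$ agents take the same action, and nobody learns much from watching them. Conversely, when the history is public and the belief is far from stationary, each action helps to separate some pair of states. There are finitely many pairs, so this cannot go on for long.

We then ask when learning is *efficient*, meaning that the expected number of mistakes is finite. Theorem 2 gives a necessary and sufficient integral test for a class of problems that includes matching the state and all problems with two actions. It also characterizes, for arbitrary payoffs, efficiency on every choice set. In these cases it does not matter whether agents see all past actions or only the last one. Theorem 3 shows that in general it does matter.

For Gaussian signals in any dimension, the worst-case mistake probability is of order $\exp(-d\sqrt{2\log T})$. Here $d$ is the least distance from a state to the convex hull of the states in which some other action is optimal (Proposition 1).

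### Related Literature

The model is due to Banerjee (1992), Bikhchandani, Hirshleifer and Welch (1992), and Smith and Sørensen (2000). The closest work on speed has two states. Hann-Caruthers et al. (2018) determine the growth of the public log-likelihood ratio, and Lobel, Acemoglu, Dahleh and Ozdaglar (2009) give rates when each agent sees one predecessor. Rosenberg and Vieille (2019) show that learning is efficient if and only if $\int_0^1 dx/F(x)<\infty$, where $F$ is the distribution of private beliefs. Under mild conditions, their test also applies when only the last action is observed. Brandl, Huang and Jain (2026) show that, for regular tails, no disclosure policy restores efficiency when this test fails.

With many states, Arieli and Mueller-Frank (2021) characterize the signals that yield learning for all preferences. Kartik et al. (2024) show that learning occurs at every prior if and only if no stationary belief leaves the right action in doubt. They also show that a condition they call excludability characterizes learning on every choice set. Our Theorems 1 and 2(b) are quantitative counterparts of these two results. Chen (2026) shows that learning can depend on the prior, and introduces a necessary condition, escapability, which the test in Theorem 2(a) strengthens. To our knowledge, neither speed nor efficiency had been characterized beyond two states.

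Our proofs borrow three techniques. The improvement principle behind Theorem 2 is due to Banerjee and Fudenberg (2004) and Acemoglu, Dahleh, Lobel and Ozdaglar (2011). Square roots of likelihood ratios go back to Kakutani (1948), and Frick, Iijima and Ishii (2023) use related supermartingales in learning models. For fixed priors, we follow the deterministic path of a herd and compare the chances of breaking it under two signal distributions, as do Arieli, Babichenko, Müller, Pourbabaee and Tamuz (2025) and Huang (2024).

## 2. Model

A state $\theta$ is drawn from a set $\Theta$ of $n$ elements according to a common prior. Agents $t=1,2,\dots$ each choose an action $a_t$ from a finite set $A$ and receive $u(a_t,\theta)$. We assume that each state has a unique optimal action $a(\theta)$, which is not the same in all states. Let $S_a=\{\theta:a(\theta)=a\}$, which may be empty. We write $\delta$ and $\Delta$ for the smallest and largest positive values of $u(a,\theta)-u(b,\theta)$.

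### Information and Behavior

Agent $t$ receives a private signal $s_t$. Given $\theta$, signals are i.i.d. with density $f_\theta$ with respect to a common measure. We write $\mathbb P_\theta$ for probabilities given $\theta$, and $f_S=\sum_{\theta\in S}f_\theta$ for $S\subseteq\Theta$.

The agent also observes a set $B_t\subseteq\{1,\dots,t-1\}$ and the actions of its members. The *network* $(B_t)$ may be random, independently of the state, the signals and any randomization by the agents. In the *complete network*, $B_t=\{1,\dots,t-1\}$. On the *line*, $B_t=\{t-1\}$. In an equilibrium, each agent maximizes her expected payoff given her information and breaks ties arbitrarily.

### Speed and Efficiency

Let $p_t$ be the probability that $a_t$ is not optimal in state $\theta$. Let $e_t$ be agent $t$'s expected loss relative to the optimal action, so that $\delta p_t\le e_t\le\Delta p_t$. Learning is *efficient* at a prior if $\sum_tp_t<\infty$ in every equilibrium.

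Since even eventual learning can depend on the prior, we measure speed uniformly. We denote by $\bar p_T$ the supremum of $p_T$ over all priors and equilibria in the complete network.

Throughout, $c$ and $C$ are positive constants that may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$.

## 3. Approximately Stationary Beliefs

For nonnegative weights $m$ on $\Theta$, an action $a$ and a number $\eta$, let
$$
D_a^\eta(m)=\Big\{s:\ \sum_\theta m(\theta)f_\theta(s)\big[u(a,\theta)+\eta-u(b,\theta)\big]<0\ \text{ for some }b\ne a\Big\}.
$$
These are the signals after which $a$ is rejected when it carries a bonus $\eta$. We say that a belief $\pi$ is *$\varepsilon$-stationary for $a$ with bonus $\eta$* if
$$
\mathbb P_\theta\big[s\in D_a^\eta(\pi)\big]\le\varepsilon\qquad\text{whenever }\pi(\theta)>0.
$$
Let $\rho^\eta(\varepsilon)$ be the supremum of $\pi(\Theta\setminus S_a)$ over all such pairs $(\pi,a)$, with $\sup\emptyset=0$. It is nondecreasing in $\eta$ and in $\varepsilon$. The bonus is a technical device, and our main object is $\rho=\rho^0$.

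To describe the tails of signals, for a state $j$ and a set $S$ not containing it we define
$$
G_{j,S}(x)=\mathbb P_j\big[f_S(s)\le xf_j(s)\big].
$$
We write $G_{j,k}$ when $S=\{k\}$. Note that
$$
\sum_{k\in S}\mathbb P_k[f_S\le xf_j]\le xG_{j,S}(x).\tag{1}
$$

**Example 1 (Two States).** Suppose agents want to match a binary state, and $G_{j,k}(x)\asymp x^\alpha$ as $x\to0$ in both directions. When the odds on $j$ are $x$, a signal overturns action $k$ with probability of order $x^\alpha$ in state $j$. By (1), this probability is smaller in state $k$. Hence $\rho(\varepsilon)\asymp\varepsilon^{1/\alpha}$.

**Example 2 (A Safe Action).** Let $\Theta=A=\{0,1,2,3\}$. Action $0$ is safe and pays zero. Each project $a\ne0$ pays $1$ if $\theta=a$ and $-2$ otherwise, so it is chosen when its probability exceeds $2/3$. Consider a signal that strongly and equally favors states $2$ and $3$. It can overturn the safe action when these two states have very different weights, but not when their weights are similar.

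## 4. Main Results

### 4.1. A Benchmark

Suppose that signals are public and have a different distribution in each state. After $T$ signals, the state of maximum likelihood is wrong with probability at most $n\lambda^T$, where $\lambda=\max_{j\ne k}\int\sqrt{f_jf_k}<1$. Mistakes then vanish exponentially fast, uniformly over priors. Any slower rate is therefore caused by observing actions in place of signals.

### 4.2. The Speed of Learning

**Theorem 1.** *Fix any signal distributions. For Lebesgue-almost every payoff function $u$, there is a constant $C$ such that the following hold for every $K>0$ and all $T$ large enough.*

*(i) In the complete network,*
$$
\bar p_T\le C\rho\Big(\frac{\log^2T}{T}\Big)+T^{-K}.
$$

*(ii) There is a full-support prior, depending on $T$, such that in every network and every equilibrium, agents $1,\dots,T$ all take the same wrong action with probability at least*
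$$
\frac14\,\rho\Big(\frac1{T\log^4T}\Big)-T^{-K}.
$$

The two parts imply that the complete network is nearly optimal in the worst case. Whatever mistake probability another network guarantees for all priors at time $T$, the complete network guarantees at time $\lceil T\log^7T\rceil$, up to a constant factor and a term of order $T^{-K}$.

They also identify the exponent of learning. Let
$$
\kappa=\liminf_{\varepsilon\to0}\frac{\log\rho(\varepsilon)}{\log\varepsilon}\in[0,\infty].
$$

**Corollary 1.** *For almost every $u$, we have $\liminf_T(-\log\bar p_T)/\log T=\kappa$. If $\kappa>1$, the expected number of mistakes in the complete network is bounded over priors. If $\kappa<1$, it is unbounded over priors in every network.*

### 4.3. Efficient Learning

We say that $(j,S)$ *passes the integral test* if
$$
\int_0^1\frac{dx}{G_{j,S}(x)}<\infty.
$$
An action $a$ is a *compromise* if it is optimal at some belief that assigns probability zero to $S_a$. The safe action in Example 2 is a compromise. There are none when $|A|=2$, or when agents receive one for matching the state and zero otherwise.

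A *choice set* is a nonempty subset of $A$ to which agents are restricted. Mistakes are then defined relative to that subset. Let $\Theta_{a,b}=\{\theta:u(a,\theta)>u(b,\theta)\}$.

**Theorem 2.** *(a) If no action is a compromise, the following are equivalent.*

1. *The pair $(j,S_a)$ passes the integral test for every $a$ and every $j\notin S_a$.*
2. *Learning is efficient at every prior in the complete network.*
3. *Learning is efficient at every prior on the line.*
4. *The expected number of mistakes is bounded over all priors, equilibria, and networks in which each agent observes her immediate predecessor.*

*(b) For arbitrary payoffs, each of statements 2, 3 and 4 holds for every choice set if and only if $(j,\Theta_{a,b})$ passes the integral test for all $a,b$ and all $j\in\Theta_{b,a}$.*

With two states, this is the criterion of Rosenberg and Vieille (2019). The next result shows that a single compromise action can break the equivalence between the two networks.

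**Theorem 3.** *For the payoffs of Example 2, there are mutually absolutely continuous signal distributions with the following properties. In the complete network, $\sum_T\bar p_T<\infty$. On the line with a uniform prior, the expected number of mistakes is infinite.*

In our construction, the signals that favor state $1$ over state $0$ favor states $2$ and $3$ even more. They overturn the safe action only once those two states have become very unlikely. A long public run of safe actions achieves this quickly. On the line, an agent cannot tell a long run from a recent, mistaken exit from project $2$ or $3$. These states therefore keep enough weight to hide the evidence for state $1$.

### 4.4. Gaussian and Power-Law Signals

For two standard families, we obtain rates up to constant factors, with no exceptional payoffs.

**Proposition 1.** *Let $\Theta\subset\mathbb R^N$ and $s\sim\mathcal N(\theta,I)$. Define*
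$$
d=\min\{\operatorname{dist}(j,\operatorname{conv}S_a):\ S_a\ne\emptyset,\ j\notin S_a\}.
$$
*Then $\bar p_T\asymp\exp(-d\sqrt{2\log T})$. If no two states share an optimal action, then $p_T$ has this order in the complete network at every full-support prior.*

**Proposition 2.** *Suppose agents want to match the state, the densities are positive, and $G_{j,k}(x)\asymp x^{\alpha_{jk}}$ as $x\to0$, with $\alpha_{jk}>0$ for all $j\ne k$. Let $\alpha=\max\alpha_{jk}$. In the complete network, $p_T\asymp T^{-1/\alpha}$ at every full-support prior.*

## 5. Analysis

Theorem 1 rests on two steps. The first bounds the speed of learning on both sides in terms of $\rho^\eta$. The second removes the bonus $\eta$.

### 5.1. Bounds for All Payoffs

**Proposition 3.** *Fix any payoffs and signals as in Section 2.*

*(i) There is $C$ such that, for every $K>0$ and all large $T$,*
$$
\bar p_T\le C\rho^{1/T}\Big(\frac{\log^2T}{2T}\Big)+T^{-K}.
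$$

*(ii) For every $T$ and $0<\eta\le\Delta/2$, there is a full-support prior such that, in every network and equilibrium, agents $1,\dots,T$ all take the same wrong action with probability at least $\frac12\rho^{-\eta}\big(\eta/(2\Delta T)\big)$.*

The bonus is positive in the upper bound and negative in the lower bound. For almost all payoffs, this difference is immaterial.

**Lemma 1.** *For almost every $u$, every $K>0$ and all large integers $\ell$,*
$$
\rho^{\ell^{-3}}(2^{-\ell})\le2\rho^{-\ell^{-3}}(2^{-\ell})+2^{-K\ell}.
$$

### 5.2. Proof Sketch of Theorem 1

For the lower bound, we start near a belief at which action $a$ wins by a margin after nearly every signal. Observing agents who choose $a$ changes the belief too little to use up that margin, so the herd continues.

For the upper bound, we find a time before $T$ at which all states of non-negligible weight predict nearly the same action. We then discard the negligible states, cutting at a place where the weights have a large gap. What remains is approximately stationary with a small bonus, and expected losses can only fall afterwards.

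Finally, a bonus for one action is itself a change in payoffs, and it affects stationarity monotonically. A monotone function has few large jumps, so the two bounds agree for almost every $u$.

## 6. Conclusion

We have shown that the worst-case speed of social learning with many states is determined by the beliefs that one signal rarely overturns. Three questions remain open. For a null set of payoffs we have only the bounds of Proposition 3. With compromise actions and a fixed choice set, our results do not in general decide efficiency when $\kappa=1$. Finally, outside Propositions 1 and 2, a particular prior may learn faster than the worst case, and we do not characterize its rate.

## Appendix A. Proof of Theorem 1

We first record a continuity property. Fix $a$, $\varepsilon$ and a set $S\subseteq\Theta$. For any $u\in\mathbb R^{A\times\Theta}$, let $\varphi(u)$ be the supremum of $\pi(\Theta\setminus S)$ over the beliefs that are $\varepsilon$-stationary for $a$ under $u$, with no bonus.

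The set of such pairs $(u,\pi)$ is closed. Indeed, suppose $(u_i,\pi_i)\to(u,\pi)$. A state in the support of $\pi$ is eventually in the support of $\pi_i$. A signal that strictly rejects $a$ at $(u,\pi)$ eventually rejects it at $(u_i,\pi_i)$. Fatou's lemma then gives closedness.

Hence $\varphi$ is upper semicontinuous, and the supremum is attained when the set is nonempty. A bonus $\eta$ amounts to replacing $u$ by $u+\eta\mathbf 1_a$, where $\mathbf 1_a(b,\theta)=\mathbb 1(b=a)$.

**Proof of Proposition 3(ii).** Let $\varepsilon=\eta/(2\Delta T)$. We may assume $\rho^{-\eta}(\varepsilon)>0$, and we take $(\pi,a)$ attaining it. Put $f_\pi=\sum_\theta\pi(\theta)f_\theta$ and
$$
D=D_a^{-\eta}(\pi)\cup\{\Delta\zeta f_\Theta\ge\eta f_\pi/4\}.
$$
Choose $0<\zeta\le1/(4n)$ so small that $\mathbb P_\theta[s\in D]\le3\varepsilon/2$ for $\theta$ in the support of $\pi$. We use the prior proportional to $\pi(\theta)+\zeta$.

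Let $E_t$ be the event that $s_1,\dots,s_t\notin D$. For $t\le T$ and $\theta$ in the support of $\pi$, we have $\mathbb P_\theta[E_t]\ge1-3\eta/(4\Delta)$. We claim that, almost surely on $E_t$, the first $t$ agents choose $a$.

Suppose this holds for $t-1$. Given $B_t$, let $\lambda_\theta$ be the probability in state $\theta$ that everyone in $B_t$ chooses $a$. Then $\mathbb P_\theta[E_{t-1}]\le\lambda_\theta\le1$. For $s\notin D$ and $b\ne a$,
$$
\sum_\theta(\pi(\theta)+\zeta)\lambda_\theta f_\theta(s)\big[u(a,\theta)-u(b,\theta)\big]\ge\eta f_\pi(s)-\tfrac34\eta f_\pi(s)-\Delta\zeta f_\Theta(s)>0.
$$
So agent $t$ chooses $a$ on $E_t$, which proves the claim. The probability that $E_T$ occurs and $\theta\notin S_a$ is at least $\frac58\pi(\Theta\setminus S_a)/(1+n\zeta)\ge\frac12\rho^{-\eta}(\varepsilon)$. ∎

**Proof of Proposition 3(i).** If $\rho(0)>0$, the bound holds with $C=1/\rho(0)$. Assume $\rho(0)=0$.

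Let $R(\pi)$ be the least expected loss at belief $\pi$, and let $V(\pi)$ be the gain in expected payoff from one signal. Both are continuous, and $R$ is concave. If $V(\pi)=0$, an optimal action at $\pi$ stays optimal after almost every signal. Then $\pi$ is $0$-stationary, and so $R(\pi)=0$. By compactness,
$$
\sup\{R(\pi):V(\pi)\le v\}\to0\quad\text{as }v\to0.\tag{2}
$$

Fix a prior and an equilibrium. All estimates below are uniform in both. Let $\pi_t$ be the public belief before agent $t$ acts. Let $q_t(b\mid\theta)$ be the probability that she chooses $b$ in state $\theta$, given the history. Set
$$
h=\frac{\log^2T}{18T},\qquad z_i=T^{-K-1-3i}\quad(0\le i\le n+1),\qquad z=z_{n+1}.
$$
Call $\theta$ *active* at $t$ if $\pi_t(\theta)\ge z$. Define
$$
H_t(j,k)=\sum_b\sqrt{q_t(b\mid j)\,q_t(b\mid k)},
$$
and let $\tau$ be the first time at which $H_t(j,k)\ge1-h$ for all active $j,k$.

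*Step 1: $\tau\le T$ with high probability.* Fix $j,k$, and let $N_t$ count the periods before $t$ in which $H(j,k)<1-h$. By Bayes' rule,
$$
\mathbb E\Big[\sqrt{\pi_{t+1}(j)\pi_{t+1}(k)}\ \Big|\ a_1,\dots,a_{t-1}\Big]=\sqrt{\pi_t(j)\pi_t(k)}\,H_t(j,k).
$$
Hence $M_t=e^{hN_t}\sqrt{\pi_t(j)\pi_t(k)}$ is a nonnegative supermartingale with $M_1\le1$.

If $\tau>T$, some pair is active and has $H_t<1-h$ in at least $T/n^2$ of the first $T$ periods. In the last of these, $M_t\ge ze^{h(T/n^2-1)}$. The maximal inequality gives, for large $T$,
$$
\mathbb P[\tau>T]\le n^2z^{-1}e^{-h(T/n^2-1)}\le T^{-K-1}.
$$

*Step 2: one action is nearly certain at time $\tau$.* Write $\pi=\pi_\tau$ and $q=q_\tau$. Let $a$ be optimal at $\pi$, and put $x=\pi(\Theta\setminus S_a)$ and $r(\theta)=1-q(a\mid\theta)$. For active $j,k$, the vectors $\sqrt{q(\cdot\mid j)}$ and $\sqrt{q(\cdot\mid k)}$ are within Euclidean distance $\sqrt{2h}$. Therefore
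$$
\sum_b|q(b\mid j)-q(b\mid k)|\le2\sqrt{2h},\qquad\big|\sqrt{r(j)}-\sqrt{r(k)}\big|\le\sqrt{2h}.\tag{3}
$$
Since the agent acts optimally,
$$
0\le V(\pi)=\sum_\theta\pi(\theta)\sum_bq(b\mid\theta)\big[u(b,\theta)-u(a,\theta)\big].\tag{4}
$$
Replacing every $q(b\mid\theta)$ by $q(b\mid j)$, for one active $j$, makes the right side nonpositive. Thus $V(\pi)\le2\Delta(\sqrt{2h}+nz)$. By (2), $x\le R(\pi)/\delta\to0$ as $T\to\infty$.

Let $r^*$ be the maximum of $r$ over active states, and suppose $r^*>8h$. By (3), $r\ge r^*/4$ at every active state. Then (4) implies
$$
\delta(1-x-nz)\frac{r^*}4\le\delta\sum_{\theta\in S_a}\pi(\theta)r(\theta)\le\Delta\sum_{\theta\notin S_a}\pi(\theta)r(\theta)\le\Delta r^*\Big(x+\frac{nz}{8h}\Big).
$$
This is impossible for large $T$. So $r^*\le8h$.

*Step 3: discarding negligible states.* One of the $n+1$ intervals $[z_{i+1},z_i)$ contains no weight $\pi(\theta)$. For that $i$, let $J=\{\theta:\pi(\theta)\ge z_i\}$, and let $\pi'$ be $\pi$ conditioned on $J$. All states in $J$ are active.

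If $s\in D_a^{1/T}(\pi')$, then either $s\in D_a^0(\pi)$ or
$$
\Delta\sum_{k\notin J}\pi(k)f_k(s)>\frac1T\sum_{k\in J}\pi(k)f_k(s).
$$
Fix $\theta\in J$. The first event has $\mathbb P_\theta$-probability at most $r(\theta)\le8h$. Integrating the displayed inequality shows that the second has probability at most $\Delta Tnz_{i+1}/z_i=\Delta nT^{-2}\le h$. Hence $\pi'$ is $9h$-stationary for $a$ with bonus $1/T$, and
$$
R(\pi_\tau)\le\Delta x\le\Delta\big(\rho^{1/T}(9h)+nT^{-K-1}\big).
$$

Finally, agent $T$ can ignore her signal, and $R(\pi_t)$ is a supermartingale. So $\delta p_T\le\mathbb E[R(\pi_T)]\le\mathbb E[R(\pi_{\min(\tau,T)})]$. Steps 1 and 3 give the result with $C=\Delta/\delta$. ∎

**Proof of Lemma 1.** It suffices to treat integer $K$. Fix $a$ and $S$, and let $\varphi_\ell$ be the function $\varphi$ above for $\varepsilon=2^{-\ell}$. For each $u$, the function
$$
\psi_\ell(\eta)=\log_2\big(\varphi_\ell(u+\eta\mathbf 1_a)+2^{-K\ell}\big)
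$$
is nondecreasing, with values in $[-K\ell,1]$. Therefore
$$
\int_{\mathbb R}\big[\psi_\ell(\eta+\ell^{-3})-\psi_\ell(\eta-\ell^{-3})\big]\,d\eta\le2\ell^{-3}(K\ell+1).
$$
The right side is summable in $\ell$. So for almost every $\eta$, the integrand is at most one for all large $\ell$. Since $\varphi_\ell$ is measurable, Fubini's theorem shows that for almost every $u$ and all large $\ell$,
$$
\varphi_\ell(u+\ell^{-3}\mathbf 1_a)\le2\varphi_\ell(u-\ell^{-3}\mathbf 1_a)+2^{-K\ell}.
$$
There are countably many triples $(a,S,K)$, so this holds for all of them outside one null set. Take $S=S_a$ and maximize over $a$. ∎

**Proof of Theorem 1.** Let $u$ satisfy Lemma 1. For (i), choose $\ell$ with $\log^2T/(2T)\le2^{-\ell}<\log^2T/T$. For large $T$ we have $1/T\le\ell^{-3}$. Lemma 1, applied with $K+1$, gives
$$
\rho^{1/T}\Big(\frac{\log^2T}{2T}\Big)\le2\rho\Big(\frac{\log^2T}{T}\Big)+\Big(\frac{\log^2T}T\Big)^{K+1}.
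$$
Now apply Proposition 3(i) with $K+1$.

For (ii), let $\varepsilon=1/(T\log^4T)$. Choose $\ell$ with $\varepsilon\le2^{-\ell}<2\varepsilon$, and set $\eta=\ell^{-3}$. For large $T$ we have $2^{-\ell}\le\eta/(2\Delta T)$. Hence $\rho^{-\eta}(\eta/(2\Delta T))\ge\frac12(\rho(\varepsilon)-T^{-K})$, and Proposition 3(ii) applies. ∎

**Proof of Corollary 1.** Theorem 1(i) gives $\bar p_T=O(T^{-\beta})$ for every $\beta<\kappa$. If $\kappa<\infty$, take $\varepsilon_i\to0$ with $\rho(\varepsilon_i)=\varepsilon_i^{\kappa+o(1)}$. Let $T_i$ be the largest integer with $T_i\log^4T_i\le1/\varepsilon_i$. By Theorem 1(ii) with $K>\kappa$, there is a prior at which the first $T_i$ agents all err with probability at least $T_i^{-\kappa+o(1)}$, in every network. All three claims follow. ∎

## Appendix B. Proof of Theorem 2

The next two lemmas do not require every state to have a unique optimal action. They therefore apply to every choice set.

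**Lemma 2.** *For each action $a$ and each state $j$ in which $a$ is not optimal, fix a lottery $\beta$ over actions with $u(\beta,j)>u(a,j)$. Let $S=\{\theta:u(a,\theta)>u(\beta,\theta)\}$, and let $G$ be the minimum of the resulting functions $G_{j,S}$. If each agent observes her immediate predecessor, then*
$$
e_{t+1}\le e_t-c\,e_tG(ce_t),\tag{5}
$$
*where $c$ depends only on the payoffs and the lotteries. If $\int_0^1dx/G(x)<\infty$, then $\sum_te_t$ is bounded over priors, equilibria and such networks.*

**Proof.** Let $\delta'>0$ be the least of the differences $u(\beta,j)-u(a,j)$. If $e_t>0$, there is a pair $(a,j)$ as in the statement with
$$
w:=\mathbb P[a_t=a,\ \theta=j]\ge\frac{e_t}{\Delta n|A|}.
$$
Set $x=\delta'w/(2\Delta)$. Agent $t+1$ could copy $a_t$, except that she plays $\beta$ when $a_t=a$ and $f_S(s_{t+1})\le xf_j(s_{t+1})$. By (1), this rule gains at least $(\delta'w-\Delta x)G_{j,S}(x)\ge\Delta xG(x)$ over copying. This proves (5).

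If the integral is finite, then $G$ is positive on $(0,\infty)$. Since $G$ is nondecreasing, (5) gives $e_t\le\int_{e_{t+1}}^{e_t}dx/(cG(cx))$. Summing yields $\sum_te_t\le\int_0^\Delta dx/(cG(cx))$. ∎

**Lemma 3.** *Suppose $a$ is the unique optimal action in every state of $S$ and is not optimal in state $j$. If $(j,S)$ fails the integral test, there is a prior at which $\sum_tp_t=\infty$ in every equilibrium, both in the complete network and on the line.*

**Proof.** Let $g(x)=G_{j,S}(2\Delta x/\delta)$. Failure of the test implies $g(0+)=0$. Choose $0<x_0\le\delta/(2\Delta)$ with $g(x_0)\le1/2$. Take the prior proportional to weight one on each state in $S$, weight $x_0$ on $j$, and zero elsewhere.

Let $m_t(\theta)$ be the weight of $\theta$ times the $\mathbb P_\theta$-probability that agent $t+1$ observes no action other than $a$. Put $x_t=m_t(j)\le x_0$. After this observation, she chooses another action only if
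$$
\delta\sum_{k\in S}m_t(k)f_k(s)\le\Delta x_tf_j(s).\tag{6}
$$
In both networks, $\delta\sum_{k\in S}(1-m_t(k))\le\Delta x_0$. In the complete network, this follows by integrating (6) over departures from $a$ and summing over time. On the line, it holds because agent $t$ does at least as well as she would by always choosing $a$.

Thus $m_t(k)\ge1/2$ on $S$, and (6) gives
$$
x_{t+1}\ge x_t(1-g(x_t))\ge x_t/2.
$$
Whenever $x_{t+1}<x_t$, it follows that
$$
\int_{x_{t+1}}^{x_t}\frac{dx}{g(2x)}\le\frac{x_t-x_{t+1}}{g(x_t)}\le x_t.
$$
If $\sum_tx_t<\infty$, then $x_t\to0$, and these intervals cover $(0,x_0]$. The integral test would then hold. So $\sum_tx_t=\infty$, and $p_t\ge x_t/(|S|+x_0)$ completes the proof. ∎

**Proof of Theorem 2.** (a) Statement 4 implies statements 2 and 3. Each of these implies statement 1, by Lemma 3.

Assume statement 1. Since $a$ is not a compromise, the minimax theorem gives a lottery $\beta$ that is strictly better than $a$ in every state outside $S_a$. The corresponding set $S$ in Lemma 2 lies in $S_a$, so $G_{j,S}\ge G_{j,S_a}$. Lemma 2 yields statement 4.

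(b) If all the tests hold, apply Lemma 2 on any choice set, taking $\beta$ to be a best action in state $j$. If the test fails for $(j,\Theta_{a,b})$, apply Lemma 3 on the choice set $\{a,b\}$. ∎

## Appendix C. Gaussian and Power-Law Signals

We begin with three facts about sequences, which are also used in Appendix D.

**Lemma 4.** *Let $x_t>0$ tend to zero, let $\xi_t\ge0$ be summable, and let $\alpha>0$. Each hypothesis below need only hold for large $t$.*

*(a) If $x_{t+1}\le x_t(1-cx_t^\alpha)$, then $x_t=O(t^{-1/\alpha})$.*

*(b) If $x_{t+1}\ge x_t(1-Cx_t^\alpha-\xi_t)$, then $x_t\ge ct^{-1/\alpha}$.*

*(c) Let $y_t>0$ be nonincreasing. Suppose $x_{t+1}\ge x_t/2$, and $x_{t+1}\ge x_t(1-\xi_t)$ whenever $x_t\le y_t$. Then $x_t\ge cy_t$.*

**Proof.** Put $Z_t=x_t^{-\alpha}$. In (a), $Z_{t+1}\ge Z_t+\alpha c$. In (b), $Z_{t+1}\le(1+2\alpha\xi_t)Z_t+2\alpha C$ for large $t$, so $Z_t=O(t)$.

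For (c), take $t_0$ so large that the hypotheses hold and $\xi_t<1$ from $t_0$ on. Let $P=\prod_{t\ge t_0}(1-\xi_t)>0$. If $t'$ is the last time in $[t_0,t)$ with $x_{t'}>y_{t'}$, then $x_t\ge Py_{t'}/2\ge Py_t/2$. If there is no such time, then $x_t\ge Px_{t_0}$. ∎

### The Path of a Herd

Consider the complete network with a full-support prior and positive densities. Suppose that no two states share an optimal action and that $p_t\to0$.

The public belief converges almost surely. Since $a_t$ is optimal at $\pi_{t+1}$, we have $\mathbb E[R(\pi_{t+1})]=e_t\to0$, so the limit belief is a point mass. Hence actions are eventually constant. As $p_t\to0$, their limit is $a(\theta)$.

Fix a state $k$. There are countably many eventually constant action sequences. So some sequence that is eventually equal to $a(k)$ has positive probability in state $k$. Let $m_t(\theta)$ be the probability that the state is $\theta$ and the first $t$ actions follow this sequence. Write $m_{t+1}(\theta)=m_t(\theta)(1-r_t(\theta))$. All these weights are positive, and for large $t$,
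$$
m_t(k)\ge c,\qquad\sum_{i\ne k}m_t(i)\le p_t.
$$

**Lemma 5.** *Let $J\subseteq\Theta\setminus\{k\}$ be nonempty. Put $X_t=\sum_{j\in J}m_t(j)$, $Y_t=\sum_{i\notin J\cup\{k\}}m_t(i)$, and $g=\max_{j\in J}G_{j,k}$. There is $C$ such that, for all large $t$ and all $y>0$,*
$$
X_{t+1}\ge X_t\Big(1-2g(CX_t)-2g(y)-C\,\frac{Y_t-Y_{t+1}}y\Big).
$$

**Proof.** Let $Q=\max_{j\in J}r_t(j)$. An agent leaves the herd only when this is optimal, so $\delta m_t(k)r_t(k)\le\Delta\sum_{i\ne k}m_t(i)r_t(i)$. Hence, for some constant $C_0$,
$$
r_t(k)\le C_0(X_tQ+Y_t-Y_{t+1}).
$$
Splitting signals according to whether $f_k\le xf_j$ gives $r_t(j)\le G_{j,k}(x)+r_t(k)/x$ for every $x>0$. With $x=\max(2C_0X_t,y)$, we obtain
$$
Q\le g(2C_0X_t)+g(y)+\frac Q2+C_0\frac{Y_t-Y_{t+1}}y.
$$
Since $X_{t+1}\ge X_t(1-Q)$, the lemma holds with $C=2C_0$. ∎

We will also use the following bound, valid for any positive nonincreasing sequence $(y_t)$:
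$$
\sum_{t\ge1}\frac{Y_t-Y_{t+1}}{y_t}\le\sum_{\ell\ge0}\frac{Y_{2^\ell}}{y_{2^{\ell+1}}}.\tag{7}
$$

**Proof of Proposition 2.** Apply Lemma 2 with $\beta$ equal to action $j$. By Lemma 4(a), $p_t=O(t^{-1/\alpha})$.

Choose $k$ such that $J=\{j:\alpha_{jk}=\alpha\}$ is nonempty, and follow the herd above. An agent leaves it whenever $f_k\le m_t(i)f_i$ for some $i\ne k$, because $m_t(k)<1$. So $r_t(i)\ge G_{i,k}(m_t(i))$, and Lemma 4(a) gives $m_t(i)=O(t^{-1/\alpha_{ik}})$. Thus $Y_t=O(t^{-\gamma'})$ for some $\gamma'>1/\alpha$.

Take $y_t=t^{-\gamma}$ with $1/\alpha<\gamma<\gamma'$. Then $\sum_tg(y_t)$ and the sum in (7) are finite. Lemmas 5 and 4(b) give $p_t\ge X_t\ge ct^{-1/\alpha}$. ∎

### Gaussian Estimates

**Lemma 6.** *Let signals be Gaussian, let $j\notin S_a$, and put $d_j=\operatorname{dist}(j,\operatorname{conv}S_a)$, which is infinite if $S_a=\emptyset$.*

*(a) If $d_j=0$, then $G_{j,S_a}$ vanishes near zero. If $0<d_j<\infty$, there is $M$ such that $G_{j,S_a}(e^{-d_j(z+M)})\le e^{-z^2/2}$ for all $z\ge0$.*

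*(b) For each finite $d'$ with $0<d'\le d_j$, there is $M$ with the following property. If $z\ge0$, all weights $m(\theta)$ are at most one, and $m(j)\ge e^{-d'z}$, then $\mathbb P_j[s\in D_a^{\delta/2}(m)]\ge e^{-(z+M)^2/2}$.*

**Proof.** (a) Let $\bar\theta=\sum_{k\in S_a}w_kk$ be the point of the convex hull nearest to $j$. Let $f_{\bar\theta}$ be the Gaussian density centered there. The inequality of arithmetic and geometric means gives $f_{S_a}\ge\prod_kf_k^{w_k}=cf_{\bar\theta}$. This settles the case $d_j=0$. Otherwise, $\log(f_j/f_{\bar\theta})$ has law $\mathcal N(d_j^2/2,d_j^2)$ in state $j$, and the Gaussian tail bound applies.

(b) Choose a unit vector $v$ with $v\cdot(j-k)\ge d'$ for all $k\in S_a$. Choose $\Lambda$ so large that, whenever one state has $\Lambda$ times the posterior weight of each other state, its optimal action beats all other actions by more than $\delta/2$.

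Consider two states of positive weight. The signals that leave their posterior weights within a factor $\Lambda$ form a slab, whose width does not depend on $m$. So there is a radius $L$ such that these slabs together cover at most half of any ball of radius $L$.

Center such a ball at $(z+M_0)v$. We have $\log(f_j/f_k)(s)=(j-k)\cdot s+\text{const}$. For a large enough constant $M_0$, it follows that $m(j)f_j>f_k$ on the ball for all $k\in S_a$. At points of the ball outside the slabs, one state dominates by the factor $\Lambda$, and that state is not in $S_a$. These points lie in $D_a^{\delta/2}(m)$. Their $\mathbb P_j$-probability is at least $c\exp(-(z+M_0+L+|j|)^2/2)$, which proves the claim for large $M$. ∎

**Proof of Proposition 1.** *The worst case.* For the upper bound we may assume $d>0$. Suppose $\pi$ is $\varepsilon$-stationary for $a$ with bonus $\delta/2$. Lemma 6(b) with $d'=d$ gives $\pi(j)\le C\exp(-d\sqrt{2\log(1/\varepsilon)})$ for each $j\notin S_a$. Proposition 3(i) then gives the upper bound, because
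$$
\sqrt{2\log(2T/\log^2T)}=\sqrt{2\log T}+o(1).
$$

For the lower bound, let $(a,j)$ attain $d$. Let $\pi$ be proportional to weight one on each state of $S_a$ and weight $x$ on $j$. Then $D_a^{-\delta/2}(\pi)\subseteq\{f_{S_a}\le Cxf_j\}$. If $Cx\le1$, then (1) shows that $\pi$ is $G_{j,S_a}(Cx)$-stationary with bonus $-\delta/2$. By Lemma 6(a),
$$
\rho^{-\delta/2}(\varepsilon)\ge c\exp\big(-d\sqrt{2\log(1/\varepsilon)}\big).
$$
Now apply Proposition 3(ii) with $\eta=\delta/2$.

*A fixed prior.* Suppose no two states share an optimal action. Then $d>0$ is the least distance between two states, and $p_t\to0$. Choose $k$ such that $J=\{j:|j-k|=d\}$ is nonempty, and follow the herd above. Write $z_t=\sqrt{2\log t}$.

Choose $\hat d>d$ with $\hat d<|i-k|$ for all $i\notin J\cup\{k\}$. Suppose that $m_T(i)\ge e^{-\hat dz_T}$ for such an $i$ and a large $T$. Since $m_t(i)$ is nonincreasing, Lemma 6(b) with $d'=|i-k|$ gives $r_t(i)\ge T^{c-1}$ for all $T/2\le t<T$. Then $m_T(i)\le\exp(-T^c/3)$, a contradiction. Hence $Y_t=O(e^{-\hat dz_t})$.

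Let $y_t=e^{-d(z_t+M')}$, so that the sum in (7) is finite. For large $M'$, Lemma 6(a) bounds both $g(y_t)$ and $g(Cy_t)$ by $e^{-(z_t+1)^2/2}\le t^{-1}e^{-z_t}$, which is summable. Also $g(CX_t)\to0$. Lemmas 5 and 4(c) give $p_t\ge X_t\ge cy_t$. ∎

## Appendix D. Proof of Theorem 3

A signal consists of one of six types and a number $y\in(0,1)$. For the first five types, the density in each state is the common factor times the entry in the table.

| Type | Common factor | State 0 | State 1 | State 2 | State 3 |
|---|---|---|---|---|---|
| I | $y^{-1/2}/20$ | $y$ | $y$ | $1$ | $y$ |
| II | $y^{-1/2}/20$ | $y$ | $y$ | $y$ | $1$ |
| III | $y^{-1/6}/20$ | $1$ | $1$ | $y$ | $y$ |
| IV | $y^{-10/11}/20$ | $1$ | $y$ | $1$ | $1$ |
| V | $y^{-1/2}/20$ | $y^5$ | $y^2$ | $1$ | $1$ |

These types have total probability less than one in each state. Type VI takes the remaining probability. Its density is proportional to $1+y$ in state $0$ and is constant in the other states.

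### The Complete Network

Fix a belief $\pi$ and an action $a$, and suppose $x=1-\pi(a)>0$. We show that $D_a^{1/5}(\pi)$ has probability at least $cx^{5/6}$ in some state in the support of $\pi$.

Suppose first that $a$ is a project. It is rejected, even with the bonus, when its posterior probability is at most $1/2$. Pick $\theta\ne a$ with $\pi(\theta)\ge x/3$. One of types I–IV has entry $1$ for $\theta$ and entry $y$ for $a$. Signals of that type with $y\le\pi(\theta)$ reject $a$, and they have $\mathbb P_\theta$-probability at least $cx^{5/6}$.

Now suppose $a=0$. It is rejected when some project has posterior odds at least $3$. By symmetry, assume $w=\pi(2)\ge\pi(3)$. There are two cases.

If $w\ge x^{5/3}/600$, use type I with $y\le w/3$. Project $2$ then has odds at least $3$. These signals have $\mathbb P_2$-probability at least $cw^{1/2}\ge cx^{5/6}$.

If $w<x^{5/3}/600$, then $\pi(1)\ge x/2$. Use type V with $y_0/2\le y\le y_0$, where $y_0=(x/12)^{1/3}$. Both $y^5$ and $2w$ are at most $\pi(1)y^2/6$, so project $1$ has odds at least $3$. These signals have $\mathbb P_1$-probability at least $cy_0^{5/2}\ge cx^{5/6}$.

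It follows that $\rho^{1/5}(\varepsilon)\le C\varepsilon^{6/5}$. By Proposition 3(i), $\bar p_T=O((\log^2T/T)^{6/5})$, which is summable.

### The Line

Let the prior be uniform, and put $m_t(a,\theta)=\mathbb P[a_t=a,\theta]$. If $a_t=a$ has positive probability, these four weights are all positive. For each signal type, indifference between a project and the safe action is then a nontrivial polynomial equation in $y$. So ties have probability zero. By induction, play is symmetric under exchanging the labels $2$ and $3$.

Suppose toward a contradiction that $\sum_tp_t<\infty$. For large $t$, we have $1/5\le m_t(a,a)\le1/4$ and $0<m_t(a,\theta)\le p_t$ for $\theta\ne a$. A late agent who observes $a$ therefore copies it on every signal type for which all the ratios $f_\theta/f_a$ are bounded. All statements below are for large $t$.

*Step 1: doubt about project 2 persists.* Let $v_t=m_t(2,0)+m_t(2,1)$. An agent who observes action $2$ switches only on type III with $y\le Cv_t$, or on type II with $y\le Cp_t$. Hence
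$$
v_{t+1}\ge v_t\big(1-Cv_t^{5/6}-Cp_t\big).
$$
Lemma 4(b) gives $v_t\ge ct^{-6/5}$.

*Step 2: some agents abandon project 2 by mistake.* Consider an agent who observes action $2$ and receives type III with $4v_t<y<8v_t$. Project $2$ has posterior probability below $2/3$, since $m_t(2,2)y<2v_t$. So do projects $1$ and $3$, since $2m_t(2,2)y$ exceeds both $v_t$ and $m_t(2,3)y$. She therefore chooses the safe action. This event and $\theta=2$ occur together with probability at least $cv_t^{11/6}\ge ct^{-11/5}$.

Let $W_t=m_t(0,2)+m_t(1,2)$. An agent who observes action $0$ or $1$ puts equal weight on states $2$ and $3$. She can choose one of these projects only on type I or II with $y\le3W_t$. Thus
$$
W_{t+1}\ge W_t-CW_t^{3/2}+ct^{-11/5}.
$$
The map $W\mapsto W-CW^{3/2}$ is increasing near zero, and $\frac{22}{15}\cdot\frac32=\frac{11}5$. By induction, $W_t\ge c_1t^{-22/15}$ for a small enough $c_1>0$.

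*Step 3: these mistakes feed the safe action.* Let $w_t=m_t(0,2)=m_t(0,3)$. On type IV, an agent who observes $0$ chooses $0$. So does an agent who observes $1$, provided $y\le m_t(1,2)$. Therefore
$$
w_{t+1}\ge cw_t+c\,m_t(1,2)^{12/11}\ge cW_t^{12/11}\ge ct^{-8/5}.
$$

*Step 4: the evidence for project 1 is hidden.* Let $x_t=m_t(0,1)$, and consider an agent who observes $0$. In state $1$, she switches on type I or II with probability at most $Cp_t$. She does not switch on types III, IV or VI. On type V she can switch only to project $1$, and this requires
$$
x_ty^2>2m_t(0,0)y^5+4w_t.
$$
The inequality implies both $y^3<3x_t$ and $y^2>4w_t/x_t$. By the first condition, its probability tends to zero. The two conditions are compatible only if $x_t>w_t^{3/5}$, and Step 3 gives $w_t^{3/5}\ge c_2t^{-24/25}$ for some $c_2>0$.

Thus $x_{t+1}\ge x_t/2$, and $x_{t+1}\ge x_t(1-Cp_t)$ whenever $x_t\le c_2t^{-24/25}$. Lemma 4(c) gives $p_t\ge x_t\ge ct^{-24/25}$. This contradicts $\sum_tp_t<\infty$. ∎
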